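\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\allowdisplaybreaks[4]

\begin{document}

\title{Axion-Neutrino Couplings and First Order Late-time Phase
Transitions without the Higgs Portal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutrino masses are comparable to the temperature of the Universe
after recombination, so neutrinos are natural triggers for a
late-time phase transition. It has been argued that an axion coupled
to neutrinos undergoes no such transition unless higher order
axion-Higgs operators are added. We determine the phases of the $Z_N$
axion-neutrino model without these operators, for every $N\geq3$. We
work at one loop, with no expansion in the temperature or in the
symmetry breaking mass. Let the $Z_N$ partners of the ordinary
neutrinos have $\xi\leq1$ times their temperature. We prove that a
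first order transition occurs if and only if $\xi<1$, whatever the
neutrino masses and the height of the axion potential, both in
equilibrium and for free-streaming neutrinos. For empty partner
sectors we give an explicit condition under which the transition
completes at any prescribed redshift, with no need for tunneling, and
connects two kinetically stable phases. The vacuum energy released can
be arbitrarily close to the maximum allowed for any transition driven
by the relic neutrinos. For $\xi=1$ we prove that free-streaming
neutrinos always weaken the stability of the axion, through a term
that the $Z_N$ symmetry does not suppress. We close with a qualitative
discussion of the cosmological consequences.
\end{abstract}

\maketitle

\section{Introduction}

The physics below the electronvolt scale is tested mainly by
cosmology. The neutrino masses lie in this range, as does the
temperature of the Universe between recombination and the first stars.
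A phase transition in that era could produce density fluctuations
after the Cosmic Microwave Background (CMB) was released
\cite{Wasserman,HSF,PF}, and such events are now constrained by data
\cite{Elor,Greene,Bai}. The classic framework is a
pseudo-Nambu-Goldstone boson coupled to neutrinos and protected by a
$Z_N$ symmetry \cite{HillRoss}, whose thermal behavior was studied in
Refs.~\cite{GHHK,FHW}.

Oikonomou \cite{Oik} reexamined this system with the high temperature
expansion. He concluded that it has no thermal transition by itself,
and that dimension six and dimension eight axion-Higgs operators
produce a first order transition, possibly at redshifts
$z\sim385-37$. Several questions remain. The expansion fails at
$T\sim m_\nu$, where the transition is supposed to occur, so the
redshift was not calculated. The neutrino terms in the Higgs portal
potential do not depend on the axion. The barrier survives at zero
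temperature, and the transition was not shown to complete. Finally,
relic neutrinos stream freely, so a minimum of the potential need not
be a stable state.

The closest results in the literature are the following. First order
transitions have been found for a fermion in equilibrium with a Yukawa
coupling to a quintessence field, including a field with an
oscillating potential \cite{Chitov,Mandal,MandalSehgal}. No discrete
symmetry protects the potential in those models. For protected
potentials, first order transitions have been obtained from bosonic
loops in equilibrium \cite{Koutroulis,Nakai}. It is also known that
matter in one of $N$ sectors generates an unsuppressed potential that
can trap the field \cite{Hook,Brzeminski,DiLuzio}. Delaunay, Lee, Yin
and Yu \cite{Delaunay} recently used unequal populations of heavy
fermions, with the Lagrangian considered here, to release an axion at
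late times. They work at leading order in the symmetry breaking mass,
and their minimum drifts continuously. In the axion-neutrino model of
Bittar and Wagner \cite{Bittar}, the relic neutrinos never drive the
field.

In this paper we show that the $Z_N$ Lagrangian of Ref.~\cite{Oik}
needs no Higgs portal. The order of the transition is decided by how
the $N$ sectors are populated, and we obtain a necessary and
sufficient condition for it to be first order. We then construct
transitions that complete anywhere in the range $z=385-37$, prove that
both phases are kinetically stable, and show that their strength can
approach a model independent upper bound. We also find an instability
of equally populated sectors that cannot be seen in the effective
potential. To our knowledge these results are new. The model, the
trapping mechanism and the kinetic method are taken from earlier work.

Section II describes the model and the approximations. Section III
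derives the exact potential and the order of the transition. Section
IV treats stability against inhomogeneous perturbations, and Section V
treats the completion, redshift and strength of the transition.
Section VI contains qualitative estimates, and Section VII concludes.

\section{A Brief Overview of the $Z_N$ Axion-neutrino Model}

Let $\theta=\phi/f$ be the axion angle, and let
$\theta_j=\theta+2\pi j/N$ for $j=0,\dots,N-1$, with $N\geq3$. The
Lagrangian is
\begin{equation}\label{L}
\mathcal L=\frac{f^2}{2}(\partial\theta)^2-U(\theta)
+\sum_{i,j}\Big[i\bar\nu_{ij}\slashed\partial\nu_{ij}
-\big(m_i(1+re^{i\theta_j})\bar\nu_{ijL}\nu_{ijR}+{\rm H.c.}\big)\Big],
\qquad U=\Lambda^4(1-\cos\theta),
\end{equation}
where the subscript $i$ labels the massive flavors, $\Lambda>0$ and
$0<r<1$. For one flavor this is the $Z_N$ model of Ref.~\cite{Oik},
with $r=\epsilon/m_0$. As there, the parameters are real, so CP is
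conserved. The case $r>1$ gives the same spectrum as $1/r$ after a
rescaling of the $m_i$. We treat Dirac and Majorana neutrinos
together, with $g=4$ and $g=2$ states per field respectively.

The squared masses are
\begin{equation}\label{s}
s_{ij}(\theta)=m_i^2(1+r^2+2r\cos\theta_j).
\end{equation}
The ordinary neutrinos are those with $j=0$. It is convenient to use
$u=\cos^2(\theta/2)\in[0,1]$, because both $U$ and $s_{i0}$ are linear
in it,
\begin{equation}\label{u}
U=2\Lambda^4(1-u),\qquad s_{i0}=(1-r)^2m_i^2+\Delta_iu,\qquad
\Delta_i=4rm_i^2 .
\end{equation}
The ordinary masses are $M_i=(1+r)m_i$ at $\theta=0$, and $\kappa M_i$
at $\theta=\pi$, where $\kappa=(1-r)/(1+r)$.

We give the ordinary neutrinos the temperature $T$ and their partners
the temperature $\xi T$, with $0\leq\xi\leq1$. Ref.~\cite{Oik} assumes
$\xi=1$. If the $Z_N$ symmetry is extended to the weak interactions by
copying the Standard Model \cite{Hook,Brzeminski}, the limits on extra
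radiation require $\xi<1$. We regard $\xi$ as an initial condition.

Two helicity states of each field are populated. Put
$E=\sqrt{p^2+s}$ and $n_F(x)=1/(e^x+1)$. A field of squared mass $s$
then adds one of the following terms to the potential,
\begin{equation}\label{F}
F_T^{\rm eq}(s)=-\frac{T}{\pi^2}\int_0^\infty dp\,p^2\ln(1+e^{-E/T}),
\qquad
F_T^{\rm free}(s)=\frac1{\pi^2}\int_0^\infty dp\,p^2\,n_F(p/T)\,E .
\end{equation}
The first holds in equilibrium.\footnote{Populating all four Dirac
states doubles the Majorana expressions, and the conclusions of
Section III are unchanged.} The second describes decoupled neutrinos,
whose comoving momenta are conserved in a homogeneous background
\cite{FNW,Plestid}. In that case $T=1.68\times10^{-4}(1+z)\,$eV.
Differentiation, with one integration by parts in the equilibrium
case, gives
\begin{equation}\label{Fder}
\partial_sF_T=\frac1{2\pi^2}\int dp\,\frac{p^2n_F}{E},\qquad
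\partial_s^2F_T^{\rm eq}=-\frac1{4\pi^2}\int dp\,\frac{n_F}{E},\qquad
\partial_s^2F_T^{\rm free}=-\frac1{4\pi^2}\int dp\,\frac{p^2n_F}{E^3},
\end{equation}
where the argument of $n_F$ is $E/T$ or $p/T$ as appropriate. Thus
$\partial_sF_T$ and $-\partial_s^2F_T$ are positive and strictly
increasing in $T$. Also $\partial_sF_T/T^2\to1/24$ as $T\to\infty$,
uniformly for bounded $s$.

Throughout, the axion is a classical field and the neutrinos are
integrated out at one loop. The word ``exact'' refers to this
framework. Axion loops are suppressed by $T^2/f^2$ and $m_i^2/f^2$,
which are below $10^{-36}$ after recombination for $f\geq10^9\,$GeV.
We call a transition first order when the global minimum of the
potential jumps as $T$ varies.

\section{Late-time Phase Transitions from the Exact Axion-neutrino
Potential}

In this section we prove the following statement.

\medskip\noindent
(A) \emph{For all $N\geq3$, $m_i>0$, $0<r<1$ and $\Lambda>0$, in
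equilibrium and for free streaming, the model has a first order
transition at some $T_c>0$ if $\xi<1$. It has none if $\xi=1$.}
\medskip

Let $W_0(\theta)$ be the vacuum energy of all the neutrino fields. We
split the potential into a $Z_N$ symmetric part and the excess due to
the ordinary sector,
\begin{equation}\label{V}
V=U+W_{\xi T}+R,\qquad
W_\tau=W_0+\sum_{i,j}F_\tau(s_{ij}),\qquad
R=\sum_i\big[F_T(s_{i0})-F_{\xi T}(s_{i0})\big].
\end{equation}
All terms are even and $2\pi$ periodic in $\theta$, so they are
functions of $u$. A subscript $u$ denotes a derivative. By
Eqs.~(\ref{u}) and (\ref{Fder}),
\begin{equation}\label{R}
R_{uu}\leq0,\qquad
\lim_{T\to\infty}\frac{R_u}{T^2}=\frac{1-\xi^2}{24}\sum_i\Delta_i
\quad\text{uniformly in }u .
\end{equation}

We first write $W_\tau$ in a form that displays its sign properties.
Up to terms independent of $\theta$,
\begin{equation}\label{Wlog}
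W_\tau=-\sum_i\int_0^\infty dx\,w_\tau(x)\sum_j\ln(x+s_{ij}),
\end{equation}
where
\begin{align}
w_\tau^{\rm free}(x)&=\frac1{2\pi^3}\int_0^{\sqrt x}dp\,
\frac{p^2\,[\,g/4-n_F(p/\tau)\,]}{\sqrt{x-p^2}},\label{wfree}\\
w_\tau^{\rm eq}(x)&=\frac{\tau}{4\pi^2}\sum_{\omega_\ell^2<x}
\sqrt{x-\omega_\ell^2}+\frac{(g-2)x}{32\pi^2},\qquad
\omega_\ell=(2\ell+1)\pi\tau,\quad\ell\in\mathbb Z.\label{weq}
\end{align}
To obtain Eq.~(\ref{wfree}), add the zero point energy
$-(g/4\pi^2)\int dp\,p^2E$ to $F^{\rm free}_\tau$, insert
$E=\pi^{-1}\int_0^\infty d\omega\,\ln(1+E^2/\omega^2)$, and set
$x=p^2+\omega^2$. Equation (\ref{weq}) is the Matsubara sum for the
two populated states, plus the vacuum term of the others. Both weights
reduce to $w_0=gx/32\pi^2$ at $\tau=0$. They are nonnegative, since
$n_F\leq1/2$, and they are positive at large $x$. They also obey
$w_\tau\leq{\rm const}\times x$ uniformly in $\tau$, because the sum
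in Eq.~(\ref{weq}) has at most $2\sqrt x/\pi\tau$ terms.

Now define $\rho_i(x)\in(0,r]$ by
\begin{equation}\label{rho}
\rho_i+\frac1{\rho_i}=r+\frac1r+\frac{x}{rm_i^2},
\qquad\text{so that}\qquad
x+s_{ij}=\frac{rm_i^2}{\rho_i}\,\big|1+\rho_ie^{i\theta_j}\big|^2 .
\end{equation}
The product over roots of unity is
$\prod_j(1+\rho e^{i\theta_j})=1-\rho^Ne^{iN(\theta-\pi)}$. Dropping a
constant again, we find
\begin{equation}\label{W}
W_\tau(\theta)=\mathcal W_\tau\big(\cos N(\theta-\pi)\big),\qquad
\mathcal W_\tau(c)=-\sum_i\int_0^\infty dx\,w_\tau(x)
\ln\big(1-2c\rho_i^N+\rho_i^{2N}\big).
\end{equation}
Since $\rho_i\leq rm_i^2/x$, this integral converges absolutely for
$N\geq3$. This justifies the exchanges of integrals above, which are
made after summing over $j$ and subtracting the value at a fixed
angle. No field dependent counterterm is needed. Differentiating under
the integral gives
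\begin{equation}\label{signs}
\mathcal W_\tau'(c)>0,\qquad \mathcal W_\tau''(c)>0,\qquad
-1\leq c\leq1 .
\end{equation}
By dominated convergence, $\mathcal W_\tau$ and these derivatives are
continuous and uniformly bounded in $\tau\geq0$. The expansion in
Ref.~\cite{Oik} misses $W_\tau$ because it stops at order $s^2$, while
$\sum_js_{ij}^{\,n}$ depends on $\theta$ only for $n\geq N$.

Consider first $\xi<1$. Let $\theta_b=\pi-2\pi/N$, and let
$u_b\in(0,1)$ be the corresponding value of $u$. At this point
$\partial_\theta W_\tau=0$ and
$\partial_\theta^2W_\tau=-N^2\mathcal W'_\tau(1)<0$, so
$\partial_u^2W_\tau<0$ as well. Since $U$ is linear in $u$ and $R$ is
concave,
\begin{equation}\label{barrier}
V_{uu}(u_b,T)<0\qquad\text{for every }T\geq0 .
\end{equation}
Hence $u_b$ is never a minimum. At large $T$, Eq.~(\ref{R}) and the
uniform bound on $\mathcal W'_\tau$ give $V_u>0$ on $[0,1]$, so the
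only minimum is $u=0$. At $T=0$ we have $V=U+W_0$. Every
$\theta\in(\pi/N,\pi]$ can be replaced by a point of $[0,\pi/N]$ with
the same $W_0$ and a smaller $U$. Since $\pi/N\leq\theta_b$, and
$\theta_b$ itself is excluded, all global minima at $T=0$ have
$u>u_b$.

It follows that the continuous function
$D(T)=\min_{u\leq u_b}V-\min_{u\geq u_b}V$ is positive at $T=0$ and
negative at large $T$. At $T_c=\sup\{T:D(T)>0\}$ there are degenerate
global minima on both sides of $u_b$. The global minimum must pass
from one side to the other without taking the value $u_b$, so it
jumps. This proves the first half of (A).

Now let $\xi=1$, so that $R=0$. We prove the second half for any
cosine $U=\Lambda^4[1-\cos(Q\theta-\delta)]$, with an integer $Q\geq1$
and an arbitrary phase. By Eq.~(\ref{signs}), the minima of $W_T$ form
a lattice that does not depend on $T$, and $W_T$ increases strictly
with the distance $a$ from $\theta$ to that lattice. Likewise $U$
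increases strictly with the distance $b$ to its own lattice of minima.
Let $d$ be the distance between the two lattices. Then $a+b\geq d$,
and $d\leq\pi/P$ with $P=\max(N,Q)$. If $a+b>d$, some point on a
shortest segment between the lattices has lower energy. A global
minimum therefore minimizes
\begin{equation}\label{segment}
V=\mathcal W_T(c)+\Lambda^4[1-\cos Q(d-a)],\qquad c=-\cos Na,\qquad
0\leq a\leq d .
\end{equation}
If $d=0$, the minimum never moves. If $d>0$, then $c$ increases with
$a$, and $dU/dc=-(Q\Lambda^4/N)\sin Q(d-a)/\sin Na$. Because
$t\cot t$ decreases on $(0,\pi)$, we have for $0<a<d$
\begin{equation}
-\frac{d}{da}\ln\frac{\sin Q(d-a)}{\sin Na}
=Q\cot Q(d-a)+N\cot Na
\geq\frac{P\sin Pd}{\sin P(d-a)\,\sin Pa}\geq0 .
\end{equation}
So $U$ is convex in $c$, and $V$ is strictly convex in $c$ by
Eq.~(\ref{signs}). The minimizer $a(T)$ is unique, and a unique
minimizer on a compact interval depends continuously on $T$. This
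completes the proof of (A).

For the cosine in Eq.~(\ref{L}) and $\xi=1$, odd $N$ gives $d=0$. This
establishes the conclusion of Ref.~\cite{Oik} for the homogeneous
potential at all temperatures. Even $N$ gives $d=\pi/N$, and
$\theta=0$ is the minimum exactly when
$\Lambda^4\geq N^2\mathcal W_T'(1)$. If all states are populated,
$\mathcal W_T'\to0$ as $T\to\infty$. For even $N$ and
$\Lambda^4<N^2\mathcal W_0'(1)$, the potential then has a continuous
transition, which the truncated expansion does not detect.

\section{Stability of the Axion in a Free-streaming Neutrino
Background}

Free-streaming neutrinos move towards regions where they are lighter,
and this can destabilize a minimum of $V$. The effect is known from
mass-varying neutrino models, and we use the kinetic approach of
Afshordi, Zaldarriaga and Kohri \cite{AZK}. We consider wave numbers
and growth rates far above the Hubble rate and far below the neutrino
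masses and momenta. The expansion and gravity can then be neglected.
The derivative coupling that comes from the phase of the mass is of
higher order in gradients.

Let $\alpha=(i,j)$ label the species, and let primes denote $\theta$
derivatives in this section. The field and the occupation numbers
$n_\alpha(t,\bm x,\bm p)$ obey
\begin{equation}\label{vlasov}
f^2(\partial_t^2-\nabla^2)\theta+U'+W_0'
+\sum_\alpha s_\alpha'\int\frac{d^3p}{(2\pi)^3}\frac{n_\alpha}{E_\alpha}=0,
\qquad
\partial_tn_\alpha+\frac{\bm p}{E_\alpha}\cdot\nabla n_\alpha
-\nabla E_\alpha\cdot\partial_{\bm p}n_\alpha=0 .
\end{equation}
We perturb a stationary point of $V$ by
$\delta\theta\propto e^{\gamma t+i\bm k\cdot\bm x}$, with
${\rm Re}\,\gamma>0$. Write $v_\alpha=p/E_\alpha$, and let $\mu$ be
the cosine of the angle between $\bm k$ and $\bm p$. The second
equation gives
\begin{equation}
\delta n_\alpha=\frac{ik\mu\,\partial_pn_\alpha}{\gamma+ikv_\alpha\mu}\,
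\frac{s_\alpha'}{2E_\alpha}\,\delta\theta ,
\end{equation}
and the first then gives the dispersion relation
\begin{equation}\label{disp}
f^2(\gamma^2+k^2)+V''-\sum_\alpha\frac{s_\alpha'^2}{4\pi^2}
\int_0^\infty dp\,(-\partial_pn_\alpha)\,v_\alpha\int_0^1d\mu\,
\frac{k^2v_\alpha^2\mu^2}{\gamma^2+k^2v_\alpha^2\mu^2}=0 .
\end{equation}
Since $-\partial_pn_\alpha\geq0$, the imaginary part of the left side
is ${\rm Im}\,\gamma^2$ times a positive number. A growing mode must
therefore have real $\gamma$. For real $\gamma$ and $k>0$, the left
side increases strictly from $f^2k^2+K$ to infinity, where
\begin{equation}\label{K}
K=V''-\sum_\alpha\frac{s_\alpha'^2}{4\pi^2}\int_0^\infty dp\,
\frac{s_\alpha n_\alpha}{E_\alpha^3}.
\end{equation}
Here we integrated by parts, using $\partial_pv=s/E^3$. A growing mode
with $k=0$ requires $V''<0$, which also implies $K<0$. Thus
\emph{a growing mode exists if and only if $K<0$}, and the unstable
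band is $0<k<\sqrt{-K}/f$. We call the state kinetically stable when
there is no growing mode.

For equal populations this criterion has the following consequence.

\medskip\noindent
(B) \emph{For $\xi=1$ and every $N\geq3$, $0<r<1$ and $\theta$, the
function $K(\theta,T)$ is strictly decreasing in $T$, with}
\begin{equation}\label{Kinf}
K(\theta,\infty)=U''+\Big(1-\frac2g\Big)W_0''
-\frac{Nr^2}{4\pi^2}\sum_im_i^4 .
\end{equation}

To prove it, we combine Eqs.~(\ref{Fder}) and (\ref{K}) into
\begin{equation}\label{h}
K=U''+W_0''+\frac1{2\pi^2}\sum_i\int_0^\infty dp\,n_F(p/T)\,h_i(p),
\qquad
h_i=\sum_j\frac{p^2s_{ij}''-\frac12s_{ij}'^2}{E_{ij}} .
\end{equation}
Since $n_F(p/T)$ increases with $T$, it suffices to show that
$h_i<0$. Fix $i$ and $p$, and write
\begin{equation}
t_j=E_{ij}^2=\bar t+B\cos\theta_j,\qquad B=2rm_i^2,\qquad
t_\pm=\bar t\pm B .
\end{equation}
Then $s''_{ij}=\bar t-t_j$, $s_{ij}'^2=(t_j-t_-)(t_+-t_j)$ and
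$p^2<t_-$. The coefficient of $p^2$ in $h_i$ is
$\sum_j(\bar t-t_j)t_j^{-1/2}
=\sum_j(\bar t-t_j)(t_j^{-1/2}-\bar t^{\,-1/2})\geq0$. Replacing this
explicit factor $p^2$ by $t_-$ gives $h_i\leq\sum_jG(t_j)$, where
\begin{equation}
G(t)=\frac{t_-(\bar t-t)-\frac12(t-t_-)(t_+-t)}{\sqrt t}
=\frac12t^{3/2}-(t_-+\bar t)\,t^{1/2}
+t_-\Big(\bar t+\frac{t_+}2\Big)t^{-1/2}.
\end{equation}
Each of the last three terms has a negative third derivative.

Let $\hat t=\bar t+B/2$. Let $\tilde G$ be the quadratic polynomial
that equals $G$ at $t_-$ and is tangent to $G$ at $\hat t$. The
Hermite remainder formula gives, for $t\geq t_-$ and some
$\zeta\geq t_-$,
\begin{equation}
G(t)-\tilde G(t)=\tfrac16\,G^{(3)}(\zeta)\,(t-t_-)(t-\hat t\,)^2\leq0 .
\end{equation}
For $N\geq3$, the averages of $\cos\theta_j$ and $\cos^2\theta_j$ over
$j$ are $0$ and $1/2$. The same moments result from weight $1/3$ at
$-1$ and weight $2/3$ at $1/2$, and these two points correspond to
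$t_-$ and $\hat t$. Therefore
\begin{equation}
h_i\leq\sum_j\tilde G(t_j)=\frac N3\big[G(t_-)+2G(\hat t\,)\big]
=-\frac{NB}{6\sqrt{\hat t}}\Big(\sqrt{\hat t}-\sqrt{t_-}\Big)^2<0 ,
\end{equation}
where we used $G(t_-)=B\sqrt{t_-}$ and
$G(\hat t\,)=-B(t_-+\hat t\,)/(4\sqrt{\hat t}\,)$.

Finally, as $T\to\infty$ we have $n_F\to1/2$, so
$w_T^{\rm free}\to(1-2/g)w_0$. Equation (\ref{Kinf}) then follows from
Eq.~(\ref{K}), because $\int_0^\infty dp\,s/E^3=1$ and
$\sum_js_{ij}'^2=2Nr^2m_i^4$. This proves (B).

The last term of Eq.~(\ref{Kinf}) is of order $r^2$, although the
potential $W_T$ is of order $r^N$. The symmetry cancels the thermal
mass of the axion, but the attraction between like neutrinos is a sum
of squares and does not cancel. For Majorana neutrinos with $\xi=1$,
the origin is kinetically stable at all temperatures if and only if
\begin{equation}\label{allT}
\Lambda^4\geq\frac{Nr^2}{4\pi^2}\sum_im_i^4 .
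\end{equation}
If this fails, the origin is unstable at high temperature, even for
odd $N$, where it is always the global minimum of $V$. On the other
hand, (B) shows that cooling can never destabilize the origin when
$\xi=1$. We therefore return to unequal populations.

\section{A First Order Phase Transition that Completes after
Recombination}

Statement (A) does not locate $T_c$, and it does not exclude a false
vacuum that survives forever. We now settle both points for
free-streaming neutrinos with empty partner sectors, $\xi=0$. We say
that the transition completes at $T_*$ if, below that temperature, the
old phase is unstable and the new phase is the only local minimum.
Let $M=\max_iM_i$, and define
\begin{equation}\label{eta}
\eta=\frac{gN^2(N+1)\,r^{N-2}}{48(N-2)(1-r^N)^2},\qquad
J(y)=\int_0^\infty\frac{x^2n_F(x)\,dx}{(x^2+y^2)^{3/2}} .
\end{equation}

\medskip\noindent
(C) \emph{Choose any $T_*>0$ with $\eta<J(M/T_*)$, and set}
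\begin{equation}\label{Lam}
2\Lambda^4=R_u(0,T_*)+\partial_uW_0(0),
\end{equation}
\emph{where both terms are evaluated at $u=0$. This quantity is
positive, and there are temperatures
$T_*<T_c<T_+<T_*\sqrt{2/\kappa}$ with the following properties. Above
$T_+$ the only minimum is $\theta=\pi$. Between $T_*$ and $T_+$ the
minima are $\theta=\pi$ and $\theta=0$, and their energies cross at
$T_c$. Below $T_*$ the only minimum is $\theta=0$, and $\theta=\pi$ is
unstable. Each minimum is kinetically stable throughout these ranges.}
\medskip

Since $\eta\to0$ as $N\to\infty$ at fixed $r$, and as $r\to0$ at fixed
$N$, every $T_*$ can be realized.

The proof compares the concavity of $R$ with the curvature of $W_0$.
Expanding the logarithm in Eq.~(\ref{W}) gives
\begin{equation}\label{fourier}
W_0=\frac{g}{16\pi^2}\sum_i\sum_{\ell\geq1}
\frac{C_{\ell N}(1-2u)}{\ell}\int_0^\infty dx\,x\,\rho_i^{\ell N},
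\end{equation}
where $C_n(\cos\vartheta)=\cos n\vartheta$ is the Chebyshev
polynomial. Taking $\rho_i$ as the integration variable,
\begin{align}\label{In}
\int_0^\infty dx\,x\rho_i^n
&=r^2m_i^4\int_0^rd\rho\,\Big(\rho+\frac1\rho-r-\frac1r\Big)
\Big(\frac1{\rho^2}-1\Big)\rho^n\notag\\
&=m_i^4r^n\left[\frac1{(n-1)(n-2)}-\frac{2r^2}{n^2-1}
+\frac{r^4}{(n+1)(n+2)}\right]\leq\frac{m_i^4r^n}{(n-1)(n-2)} .
\end{align}
For $g=4$, the leading term agrees with Eqs.~(30) and (31) of
Ref.~\cite{Delaunay}. On $[-1,1]$ the Chebyshev polynomials obey the
standard bounds $|C_n'|\leq n^2$ and $|C_n''|\leq n^2(n^2-1)/3$. The
ratios $n^2/[(n-1)(n-2)]$ and $(n+1)/(n-2)$ decrease for $n\geq3$.
With $S=\sum_im_i^4$, we obtain
\begin{align}
|\partial_uW_0|&\leq\frac{gS}{8\pi^2}\frac{N^2}{(N-1)(N-2)}
\sum_{\ell\geq1}r^{\ell N}\leq\frac{3r^2S}{4\pi^2}\,\eta,\label{W1}\\
|\partial_u^2W_0|&\leq\frac{gS}{12\pi^2}\frac{N^2(N+1)}{N-2}
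\sum_{\ell\geq1}\ell\,r^{\ell N}=\frac{4r^2S}{\pi^2}\,\eta .\label{W2}
\end{align}
For the relic term we use Eq.~(\ref{Fder}), together with
$s_{i0}\leq M^2$ and $1/E\geq M^2(p^2+M^2)^{-3/2}$. This gives
\begin{equation}\label{Rb}
R_u\geq\frac{2rS}{\pi^2}J(M/T),\qquad
R_{uu}\leq-\frac{4r^2S}{\pi^2}J(M/T).
\end{equation}
Equations (\ref{W1}) and (\ref{Rb}) imply
$|\partial_uW_0|<\frac38R_u(0,T_*)$, so Eq.~(\ref{Lam}) defines a
positive $\Lambda^4$. Since $J(M/T)$ increases with $T$,
Eqs.~(\ref{W2}) and (\ref{Rb}) show that $V$ is strictly concave in
$u$ for all $T\geq T_*$. Its minima can then only be the endpoints,
and
\begin{equation}\label{order}
V_u(0,T)>V(1,T)-V(0,T)>V_u(1,T).
\end{equation}
All three quantities increase strictly and without bound with $T$,
because $R_u$ does. The first vanishes at $T_*$ by Eq.~(\ref{Lam}).
The second and third therefore vanish at unique temperatures $T_c$ and
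$T_+$, with $T_*<T_c<T_+$. This gives the stated minima above $T_*$.
For $T<T_*$ we have $V_u(u,T)<V_u(u,T_*)\leq0$ on the whole interval.
The potential then falls monotonically from $\theta=\pi$ to
$\theta=0$.

To bound $T_+$, note that Eq.~(\ref{Fder}) gives
$R_u(1,T)\geq\kappa R_u(0,T)$, and that $R_u(0,T)/T^2$ increases with
$T$. Hence, for $T\geq T_*$,
\begin{equation}
V_u(1,T)\geq R_u(0,T_*)\Big[\kappa\frac{T^2}{T_*^2}-1-\frac34\Big],
\end{equation}
which is positive at $T=T_*\sqrt{2/\kappa}$.

It remains to check stability. Only the $j=0$ fields are populated,
and $\partial_\theta s_{i0}=0$ at $\theta=0$ and $\theta=\pi$. The sum
in Eq.~(\ref{K}) therefore vanishes in both phases, so
\begin{equation}
K(\pi,T)=\tfrac12V_u(0,T),\qquad K(0,T)=-\tfrac12V_u(1,T).
\end{equation}
These are positive for $T>T_*$ and $T<T_+$ respectively, and the first
is negative for $T<T_*$. This completes the proof of (C). That a
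stationary neutrino mass avoids the clustering instability is known
from hybrid mass-varying neutrino models \cite{Anchordoqui}. Here it
holds on both sides of the transition.

The barrier comes from $R_{uu}$, which is of order $r^2$. It is absent
if the relic term is truncated at first order in $r$. The $Z_N$
symmetry removes the competing vacuum curvature of order $r^2$ and
leaves only Eq.~(\ref{W2}).

Let us apply (C) to the normal ordering with a massless lightest state
and $M_i=(0.0086,\,0.050)\,$eV. Jensen's inequality in the variable
$x^2$ gives
\begin{equation}\label{jensen}
J(y)\geq\frac{3\zeta(3)/2}{\big[y^2+15\zeta(5)/\zeta(3)\big]^{3/2}}
>\frac{1.8}{(y^2+13)^{3/2}} .
\end{equation}
For a completion redshift $z_*\geq37$ we have $M/T_*<7.9$, so
$J>2.7\times10^{-3}$. Each model in Table~\ref{tab} can therefore
complete its transition at any chosen $z_*\geq37$. If $r\leq1/2$ and
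$z_*\leq385$, the second minimum first appears at
$1+z<386\sqrt6<950$, so the whole transition follows recombination.

\begin{table}[h]
\caption{Models that satisfy the hypothesis of (C) for all
$z_*\geq37$. The neutrino masses jump by the factor
$1/\kappa$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Neutrinos&$N$&$r$&$\eta$&$1/\kappa$\\ \hline
Majorana&3&$10^{-3}$&$1.5\times10^{-3}$&1.002\\
Majorana&5&0.1&$2.1\times10^{-3}$&1.22\\
Majorana&15&0.5&$1.4\times10^{-3}$&3\\
Dirac&16&0.5&$1.6\times10^{-3}$&3\\
Majorana&125&0.9&$1.6\times10^{-3}$&19
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take $N=15$, $r=1/2$ and $z_*=100$, so that
$T_*\simeq0.017\,$eV. Here
$R_u(0,T_*)=(T_*^2/2\pi^2)\sum_i\Delta_iI(\kappa M_i/T_*)$, with
$I(y)=\int_0^\infty dx\,x^2n_F(x)(x^2+y^2)^{-1/2}$. The same
inequality gives $1.8(y^2+13)^{-1/2}<I(y)<I(0)=\pi^2/12$. The vacuum
term in Eq.~(\ref{Lam}) is below one percent of the total, by
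Eq.~(\ref{W1}). We find $9\,{\rm meV}<\Lambda<11\,{\rm meV}$, so the
axion mass today is about $\Lambda^2/f\sim10^{-22}\,$eV for
$f=10^9\,$GeV.

Finally, we compare the strength of this transition with that of other
models. Consider any theory, with any number of scalars, whose
potential is a temperature independent part plus
$\sum_iF_T^{\rm free}$ for the ordinary neutrinos. Suppose that two
phases are degenerate at $T_c$, and that the neutrino masses in the
new phase are $M_i$. Let $\Delta V$ be the drop in the temperature
independent part, that is, the vacuum energy released.

\medskip\noindent
(D) \emph{Every such theory obeys}
\begin{equation}\label{max}
\Delta V\leq\Delta V_{\max}\equiv
\sum_i\big[F^{\rm free}_{T_c}(M_i^2)-F^{\rm free}_{T_c}(0)\big].
\end{equation}
\emph{The transition in (C) has
$\Delta V\geq\frac{2r}{1+r}\Delta V_{\max}$, and the bound
(\ref{max}) is sharp for every $T_c$.}
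\medskip

Indeed, let $\mu_i$ be the masses in the old phase. Degeneracy means
$\Delta V=\sum_i[F^{\rm free}_{T_c}(M_i^2)-F^{\rm free}_{T_c}(\mu_i^2)]$,
and Eq.~(\ref{max}) follows because $F$ increases with $s$. In our
model $\mu_i=\kappa M_i$. The function $\sqrt{p^2+m^2}-p$ is convex in
$m$ and vanishes at $m=0$, so
$F(\kappa^2M_i^2)-F(0)\leq\kappa[F(M_i^2)-F(0)]$. This gives the
fraction $1-\kappa=2r/(1+r)$.

For sharpness, fix the $M_i$, a target temperature $T_0$ and any
$r<1$. Take $N$ large enough that (C) applies for all
$T_*\geq T_0\sqrt{\kappa/2}$. The critical temperature depends
continuously on $T_*$ and lies between $T_*$ and
$T_*\sqrt{2/\kappa}$, so some $T_*$ gives $T_c=T_0$. Letting $r\to1$
completes the proof of (D). The models of Table~\ref{tab} with $r=0.5$
and $r=0.9$ reach at least $66\%$ and $94\%$ of the bound.

\section{A Qualitative Discussion of the Cosmological Consequences}

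This section contains order of magnitude estimates and open points.
Statements (A) to (D) do not depend on them.

At early times the relic term gives the axion a squared mass of about
$T^2\sum_i\Delta_i/48f^2$ at $\theta=\pi$. For the example above with
$f=10^9\,$GeV, this mass overtakes the Hubble rate at roughly MeV
temperatures. A generic initial misalignment should therefore relax to
$\theta=\pi$ long before recombination.

Rescaling lengths by $f/\Lambda^2$ shows that the quantum and thermal
tunneling exponents carry factors $f^4/\Lambda^4\sim10^{80}$ and
$f^3/\Lambda^2T\sim10^{60}$. We thus expect no bubbles, and the field
should stay in the old phase until the barrier disappears at $T_*$.
This is why completion in the sense of (C) matters. The field then
rolls in much less than a Hubble time if $f\ll10^{17}\,$GeV.
Fluctuations are amplified on lengths of order
$f/\Lambda^2\sim0.1\,{\rm pc}\times(f/10^9\,{\rm GeV})$ and above.
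Regions that roll in opposite directions may be separated by walls of
tension about $f\Lambda^2$. We have not followed this nonlinear stage,
so we make no claim about the resulting structures.

Equation (\ref{max}) implies $\Delta V<n_\nu(T_c)\sum_iM_i$, where
$n_\nu$ is the number density per flavor. For the masses used above
this is about $0.4\%$ of the matter density at $T_c$. The effect on
the expansion rate should be small, and the axion of Section V cannot
be the dominant dark matter, unlike the much heavier axion assumed in
Ref.~\cite{Oik}. The most direct prediction is that the neutrino
masses at recombination are smaller than the present ones by the
factor $\kappa$.

We have not constructed a reheating history that gives $\xi<1$. One
inflaton per sector has been suggested for this purpose
\cite{Brzeminski}. Any such construction must preserve the $Z_N$
protection of the potential, and Ref.~\cite{Delaunay} argues that
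asymmetric reheating fails to do so for heavy dark matter coupled to
dark energy. The same question should be examined for neutrinos.

\section{Conclusions}

We determined the order of the transition in the $Z_N$ axion-neutrino
model at one loop, for all temperatures and all $N\geq3$. A first
order transition occurs whenever the partner sectors are colder than
the ordinary neutrinos, and never when the temperatures are equal. The
axion-Higgs operators of Ref.~\cite{Oik} are therefore not required.

With empty partner sectors and $\eta<J(M/T_*)$, the transition is
driven by the dilution of the relic neutrinos. It connects two
kinetically stable phases, and it completes at a redshift related to
$\Lambda$ by Eq.~(\ref{Lam}). The whole range $z=385-37$ is accessible
with realistic neutrino masses, and the released vacuum energy can
approach the largest value that relic neutrinos permit. With equal
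populations, free streaming produces an unsuppressed instability,
which for Majorana neutrinos at the origin is absent at all
temperatures exactly when Eq.~(\ref{allT}) holds. The nonlinear
evolution after $T_*$, and its imprint on the CMB and on early
structure, remain to be calculated.

\end{document}
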